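\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathrm E}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\D{\mathcal D}
\newcommand\one{\mathbf 1}
\newcommand\sgn{\operatorname{sign}}

\begin{document}

\title{Nonexistence of Radner Equilibria\\ with a Continuum of States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known extensions of Radner's existence theorem to a continuum of states assume that utility is additively separable across states and that there are finitely many assets. We prove that neither assumption can be dropped. On every atomless state space there are two agents, with concave, strictly increasing, Mackey continuous utilities, who have no equilibrium in any asset market whose payoffs obey a given lower bound. It follows that Radner's theorem is valid on a probability space if and only if the space is purely atomic. With countably many assets, equilibrium can fail for two agents who have the same time-additive power utility and different discount factors. In both cases there are not even approximate equilibria, and the failure survives small perturbations of the data.

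\medskip
\textbf{AMS Classification (2020):} Primary -- 91B50, Secondary -- 91G15, 28B20.
\end{abstract}

\section{Introduction}

This paper studies the existence of competitive equilibrium in an exchange economy with a possibly incomplete asset market. Uncertainty is described by a probability space $(\Omega,\F,\PP)$. At date $0$, finitely many agents trade assets and one consumption good. At date $1$ the state is revealed, the assets deliver bundles of $\ell$ goods, and these goods are exchanged on a spot market. Agent $i$ has an endowment $(e^i_0,e^i)$ in the consumption set $\RR_+\times L^\infty(\RR^\ell_+)$, and a utility function $U^i$ on this set. A portfolio $\theta$ is chosen from a set $\Theta$ and pays $R\theta\in L^\infty(\RR^\ell)$. Full definitions are in Section \ref{sec:prelim}.

We take the following as the standard hypotheses. The first part is of the kind used by Bewley \cite{Bewley} for complete markets. The second says that every permitted portfolio can be honoured out of the endowment.

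\begin{assumption}\label{ass:basic}
For each agent $i$:
\begin{enumerate}
\item $U^i$ is real-valued, concave, strictly increasing and Mackey continuous;
\item $e^i_0>0$, and there is $\delta>0$ such that $e^i+R\theta\ge\delta\one$ a.s.\ for all $\theta\in\Theta$.
\end{enumerate}
\end{assumption}

For finite $\Omega$, Radner \cite{Radner} proved that an equilibrium exists when short sales are bounded. For a continuum of states, existence is known under Assumption \ref{ass:basic} and, up to technical variations, the two conditions below.

\begin{assumption}\label{ass:sep}
Utilities are separable across states: $U^i(x_0,x)=u^i_0(x_0)+\int u^i(\omega,x(\omega))\,\PP(\mathrm d\omega)$.
\end{assumption}

\begin{assumption}\label{ass:finite}
There are finitely many assets and short sales are bounded: $\Theta=[-L,\infty)^J$ with $L>0$, and $R\theta=\sum_j\theta_jR_j$ with nonzero $R_1,\dots,R_J\in L^\infty(\RR^\ell_+)$.
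\end{assumption}

Neither Radner's theorem nor Bewley's needs separability, so one may ask whether Assumption \ref{ass:sep} can be omitted. One may also ask whether, for separable utilities, infinitely many assets can be allowed if positions stay bounded. As far as we know, both questions have remained open since the existence theorems were proved in the 1990s.

We answer both in the negative. In Theorem \ref{thm:main} we construct, on any atomless space, two agents who satisfy Assumption \ref{ass:basic} and have no equilibrium in any market whose payoffs obey a given lower bound. Corollary \ref{cor:iff} deduces that Assumptions \ref{ass:basic} and \ref{ass:finite} guarantee existence exactly when $\Omega$ is purely atomic. In Theorem \ref{thm:EU} we keep Assumption \ref{ass:sep} and allow countably many assets. Equilibrium then fails in a textbook setting, with one good per date, time-additive power utility, common beliefs and no aggregate risk. The agents differ only in their discount factors and in an arbitrarily small endowment shock. Both theorems exclude $\epsilon$-equilibria for some $\epsilon>0$, and both hold throughout a neighbourhood of the economy. Thus there is no approximate or generic version of the existence theorem either.

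\bigskip

Hart \cite{Hart} showed that equilibrium can fail with finitely many states if Radner's bound on short sales is removed. That failure is exceptional: Duffie and Shafer \cite{DS} proved that it disappears after a generic perturbation of endowments and payoffs. Countable state spaces were treated by Green and Spear \cite{GS} and Zame \cite{Zame}.

The existence theorems for a continuum of states are due to Hellwig \cite{Hellwig}, Mas-Colell and Monteiro \cite{MM}, Mas-Colell and Zame \cite{MZ} and Monteiro \cite{Monteiro}; see Duffie \cite{Duffie} for an overview. The difficulty is that spot prices and consumption plans may both oscillate, so that budget constraints do not pass to weak limits. Under Assumptions \ref{ass:sep} and \ref{ass:finite} the spot markets interact only through finitely many integrals, and the oscillations can be removed by arguments of Lyapunov or Fatou type.

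Later work has concentrated on part 2 of Assumption \ref{ass:basic}. Mas-Colell and Zame \cite{MZ} showed by an example that ex post endowments must be kept nonnegative, and Monteiro \cite{MonteiroEx} gave an explicit version of the example. Araujo, Monteiro and P\'ascoa \cite{AMP} dispensed with the condition by allowing default. Recently Orrillo \cite{Orrillo} removed ex post survival in a one-good model with collateral. Our economies satisfy part 2, and they fail for a different reason. Any approximate equilibrium would give an approximate solution of a recursion on a tree, and this recursion has no measurable approximate solution.

Obstructions of this kind are known in game theory. Simon \cite{Simon} and Hellman \cite{Hellman} constructed Bayesian games without measurable equilibria. Simon and Tomkowicz \cite{ST,ST2} excluded measurable $\epsilon$-equilibria in the ex ante sense by using independent labels indexed by a free semigroup, and we borrow this idea. Our Lemma \ref{lem:tree} is a quantitative form of non-endogeny, in the sense of Aldous and Bandyopadhyay \cite{AB}. It rests on the familiar noise sensitivity of iterated majority \cite{BKS,MO}. What is new here is that the obstruction can be produced by price-taking agents with concave, increasing utilities, who interact only through budgets and market clearing.

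\bigskip

Section \ref{sec:prelim} sets out the model and the tools. Section \ref{sec:main} treats non-separable utilities, and Section \ref{sec:EU} treats expected utility with infinitely many assets. The appendix proves the auxiliary results and the existence theorem for atomic spaces.

\section{Preliminaries}\label{sec:prelim}

Subsection \ref{sec:econ} defines economies and approximate equilibria. Subsection \ref{sec:seq} explains how we pass from approximate optimality to exact optimality in a single state. Subsection \ref{sec:tree} introduces the recursion on which both constructions depend.

\subsection{Economies and approximate equilibria}\label{sec:econ}

For a vector $v$ we put $|v|=\sum_k|v_k|$. For a random vector $x$ we put $\|x\|_1=\EE|x|$ and $\|x\|_\infty=\operatorname{ess\,sup}|x|$. The vector $\one$ has all entries equal to $1$, and $\Delta$ is the unit simplex in $\RR^\ell$. We need two standard facts about the Mackey topology $\tau(L^\infty,L^1)$. It is finer than the topology of $\|\cdot\|_1$, and a uniformly bounded sequence which converges a.s.\ is Mackey convergent.

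A \emph{market} consists of a vector space $M$ of portfolios, a convex set $\Theta\subseteq M$ containing $0$, and a linear payoff map $R:M\to L^\infty(\RR^\ell)$. An \emph{economy} consists of a market and finitely many agents. A \emph{price system} consists of a linear functional $q$ on $M$, not assumed continuous, and a measurable map $p:\Omega\to\Delta$. The \emph{budget set} of agent $i$ is the set of plans $(x_0,x,\theta)\in\RR_+\times L^\infty(\RR^\ell_+)\times\Theta$ such that
\[
x_0+q(\theta)\le e^i_0\qquad\text{and}\qquad p\cdot x\le p\cdot(e^i+R\theta)\quad\text{a.s.}
\]

\begin{definition}
Let $\epsilon\ge0$. An \emph{$\epsilon$-equilibrium} is a price system together with a plan $(x^i_0,x^i,\theta^i)$ in the budget set of each agent, such that
\begin{enumerate}
\item no plan in the budget set of agent $i$ has utility greater than $U^i(x^i_0,x^i)+\epsilon$;
\item each of $\big|\sum_i(x^i_0-e^i_0)\big|$, $\big\|\sum_i(x^i-e^i)\big\|_1$ and $\big\|R\sum_i\theta^i\big\|_1$ is at most $\epsilon$.
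\end{enumerate}
An \emph{equilibrium} is a $0$-equilibrium with $\sum_i\theta^i=0$.
\end{definition}

\begin{definition}
Two agents are \emph{$\epsilon$-close} if $\sup|\tilde U-U|$, $|\tilde e_0-e_0|$ and $\|\tilde e-e\|_\infty$ are all at most $\epsilon$. Two markets with the same $M$ and $\Theta$ are \emph{$\epsilon$-close} if $\|\tilde R\theta-R\theta\|_\infty\le\epsilon$ for all $\theta\in\Theta$.
\end{definition}

\subsection{Sequences of approximate equilibria}\label{sec:seq}

Both nonexistence proofs argue by contradiction in the following setting. There are $\ell=2$ goods and two fixed agents $A$ and $B$, with $\bar e=e^A+e^B$. For each $n$ we are given an economy whose agents are $1/n$-close to $A$ and $B$, and a $1/n$-equilibrium of it. We suppress the index $n$, mark the data of the $n$-th economy with a tilde, and write
\[
w^i=\tilde e^i+\tilde R\theta^i
\]
for the ex post endowments. The constructions involve a small parameter $\eta$. Constants implied by $O(\cdot)$ depend on neither $\eta$ nor $n$, and $o(1)$ refers to $n\to\infty$ with $\eta$ fixed.

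\begin{lemma}\label{lem:seq}
In this setting:
\begin{enumerate}
\item the plan of agent $i$ is $3/n$-optimal for $U^i$ in the budget set of the $n$-th economy;
\item $x^A+x^B\to\bar e$ and $w^A+w^B\to\bar e$ in $L^1$;
\item the sequence of bundles $x^i$ is uniformly integrable, and for $N>\|\bar e\|_\infty$ and $k=1,2$ we have $\PP(x^i_k>N)\to0$ and $\EE[(x^i_k-N)^+]\to0$.
\end{enumerate}
\end{lemma}

Given $N$, we define the truncated spot budget sets
\[
b(p,w)=\{y\in[0,N+1]^2:\ p\cdot y\le p\cdot w\},\qquad p\in\Delta,\ w\in(0,\infty)^2.
\]
Since $p\cdot w>0$, the correspondence $b$ is continuous, with nonempty compact values. Suppose that a function is jointly continuous in $y$ and in some Euclidean parameters. Then its maximum over $y\in b(p,w)$ is continuous in $p$, $w$ and the parameters, and it is attained by a Borel selection \cite[Theorems 17.31 and 18.19]{AliBor}. Such maxima measure how far an agent is from optimality in one state. The next lemma lets us restrict attention to states in which they vanish.

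\begin{lemma}\label{lem:compact}
Let $\D$ be a compact metric space, and let $r:\D\to[0,\infty)$ and $F:\D\to\RR$ be continuous, with $F\le c$ on $\{r=0\}$. Let $d_n$ be a $\D$-valued random variable defined on an event $H_n$. If $\PP(H_n)\to1$ and $\EE[r(d_n);H_n]\to0$, then $\PP(H_n\cap\{F(d_n)\le c'\})\to1$ for every $c'>c$.
\end{lemma}

\subsection{Majority on a ternary tree}\label{sec:tree}

Suppose that $\PP$ is atomless. Then there is an i.i.d.\ family of labels $\zeta=(\zeta_v)$, indexed by the finite words $v$ in the letters $1,2,3$, with the following law. Each label has four independent coordinates, of which the first is uniform on $[-1,1]$ and the other three are uniform on $\{-1,1\}$. We write $(\xi,\sigma_1,\sigma_2,\sigma_3)$ for the label of the empty word, and $\G$ for the $\sigma$-field generated by $\zeta$.

For $j=1,2,3$ let $\zeta^j=(\zeta_{jv})_v$ be the labelling of the $j$-th subtree. It has the same law as $\zeta$, and $\xi,\sigma_1,\sigma_2,\sigma_3,\zeta^1,\zeta^2,\zeta^3$ are independent. For $f\in L^1$ write $\EE[f\mid\G]=\phi(\zeta)$ with $\phi$ Borel, and define
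\[
T_jf=\phi(\zeta^j),\qquad Sf=\sigma_1T_1f+\sigma_2T_2f+\sigma_3T_3f.
\]
The operator $S$ is linear. The variable $Sf$ is $\G$-measurable and independent of $\xi$, and
\begin{equation}\label{eq:S}
\|Sf\|_1\le3\|f\|_1,\qquad\|Sf\|_\infty\le3\|f\|_\infty,\qquad\EE[Sf]=0.
\end{equation}

\begin{lemma}\label{lem:tree}
Let $z:\Omega\to[-1,1]$ be measurable, and let $Y=\xi+Sz$. Then
\[
\EE\big[\,|Y|-zY\,\big]>2^{-15}.
\]
\end{lemma}

The integrand is nonnegative, and it vanishes where $z=\sgn Y$. The lemma therefore says that the equation $z=\sgn(\xi+Sz)$ has no measurable solution, even approximately.

\section{Main results}\label{sec:main}

Our first result shows that Assumption \ref{ass:sep} cannot be omitted.

\begin{theorem}\label{thm:main}
Let $\PP$ be atomless, let $\ell=2$ and let $L>0$. There exist two agents and an $\epsilon>0$ such that, for every market with $R\theta\ge-L\one$ for all $\theta\in\Theta$:
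\begin{enumerate}
\item the two agents satisfy Assumption \ref{ass:basic};
\item the economy has no $\epsilon$-equilibrium, and this remains true if the agents are replaced by any $\epsilon$-close agents.
\end{enumerate}
\end{theorem}

In the construction, each agent's utility has a kink in good $1$. The position of $A$'s kink depends on her consumption of good $2$ in three other states. Good $1$ is dear if the two kinks add up to more than the supply, and cheap if they add up to less. Agent $A$ is a net seller of good $1$, so her consumption of good $2$ in turn records the price.

\begin{proof}
Changing the units of the date-$1$ goods by a common factor rescales $L$, and affects $\epsilon$ only by a constant factor. It is therefore enough to treat $L=\eta$, for one value of $\eta\in(0,1/100)$ which we choose at the end.

Let $e^A_0=e^B_0=1$, $e^A=(3,20)$ and $e^B=(1,20)$. Let $\psi(t)=2t-|t|$, which is concave, with slope $3$ for $t<0$ and slope $1$ for $t>0$. Define
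\[
Y(x)=\xi+S(x_2-22),\qquad t^A(x)=x_1-2-\eta Y(x),\qquad t^B(x)=x_1-2,
\]
\[
U^i(x_0,x)=x_0+\EE\big[x_2+\psi(t^i(x))\big].
\]
As $t^i$ is affine, $U^i$ is concave. By \eqref{eq:S} it is Lipschitz for $\|\cdot\|_1$, and hence Mackey continuous. Put
\[
G(t,h)=\psi(t+h_1)-\psi(t)+h_2-9\eta|h_2|.
\]
Since $\psi$ is $3$-Lipschitz, \eqref{eq:S} gives
\begin{equation}\label{eq:gain}
U^i(x_0,y)-U^i(x_0,x)\ge\EE\big[G(t^i(x),y-x)\big].
\end{equation}
We have $G(t,h)\ge h_1+(1-9\eta)h_2$ for $h\ge0$, so $U^i$ is strictly increasing. Also $e^i+R\theta\ge(1-\eta)\one$ on $\Theta$. This proves part 1. For part 2 we (i) solve the spot market in a single state, (ii) apply the solution to approximate equilibria, and (iii) contradict Lemma \ref{lem:tree}.

\medskip
(i) Take $N=50$. Let $\D$ be the compact set of tuples $d=(p,Y,x^A,x^B,w^A,w^B)$ with
\[
p\in\Delta,\quad|Y|\le100,\quad x^i\in[0,N]^2,\quad w^i-e^i\in[-2\eta,2\eta]^2,\quad p\cdot x^i\le p\cdot w^i.
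\]
Write $t^A=x^A_1-2-\eta Y$ and $t^B=x^B_1-2$, and let $z$ be the point of $[-1,1]$ nearest to $x^A_2-22$. The functions
\begin{align*}
r(d)&=|x^A_1+x^B_1-4|+\sum_i\max_{y\in b(p,w^i)}G(t^i,y-x^i),\\
F(d)&=|x^A_2-22-z|+\big(|Y|-zY\big)
\end{align*}
are continuous and nonnegative. We claim that $F=O(\eta)$ on $\{r=0\}$.

Let $r(d)=0$. Then $y=x^i$ attains the maximum for each agent, and the bound $y\le(N+1)\one$ is slack there. Since $G(t,\cdot)$ is strictly increasing, both prices are positive and both budgets bind. Put $P=p_1/p_2$. Selling or buying a small amount of good $1$ shows that
\begin{equation}\label{eq:foc}
x^i_1>0\ \Longrightarrow\ (1-9\eta)P\le\psi'_-(t^i),\qquad\quad
x^i_2>0\ \Longrightarrow\ \psi'_+(t^i)\le(1+9\eta)P,
\end{equation}
where $\psi'_\pm$ are the one-sided derivatives. Some agent holds good $1$, so $P\le3/(1-9\eta)<4$. For both agents it follows that
\[
x^i_2=w^i_2+P(w^i_1-x^i_1)\ge19-16>0,
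\]
and so $P\ge1/(1+9\eta)$. If $t^i<0$, then \eqref{eq:foc} gives $P\ge3/(1+9\eta)$. If $t^i>0$, then $x^i_1>2-100\eta>0$, and \eqref{eq:foc} gives $P\le1/(1-9\eta)$. These two bounds are incompatible, so $t^At^B\ge0$.

Now $t^A+t^B=-\eta Y$. Therefore $|x^A_1-2|=|t^B|\le100\eta$, and the budget of $A$ gives
\[
x^A_2-22=P-2+O(\eta).
\]
As $P$ lies within $O(\eta)$ of $[1,3]$, we have $z=P-2+O(\eta)$ as well. If $Y>0$, then some $t^i$ is negative and $P=3+O(\eta)$. If $Y<0$, then some $t^i$ is positive and $P=1+O(\eta)$. Hence $z=\sgn Y+O(\eta)$ whenever $Y\ne0$, which proves the claim.

\medskip
(ii) Suppose that part 2 fails for every $\epsilon>0$. Then we are in the setting of Subsection \ref{sec:seq}, with markets which may depend on $n$. Put $Y=Y(x^A)$, and let $H_n$ be the event on which $d_n=(p,Y,x^A,x^B,w^A,w^B)$ lies in $\D$.

We check that $\PP(H_n)\to1$, using Lemma \ref{lem:seq}. The condition on $x^i$ is covered by part 3 of that lemma. Next, $w^i\ge e^i-(\eta+1/n)\one$ for both agents, and $w^A+w^B\to\bar e$ in probability. So $w^i-e^i\in[-2\eta,2\eta]^2$ with probability tending to $1$. Finally,
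\[
|Y|\le1+3\cdot28+\big|S\big((x^A_2-N)^+\big)\big|,
\]
and the last term tends to $0$ in $L^1$.

Let agent $i$ keep $x^i_0$ and $\theta^i$, and replace $x^i$ on $H_n$ by a measurable maximizer of $G(t^i,y-x^i)$ over $b(p,w^i)$. The new plan is in the budget set. By \eqref{eq:gain} and Lemma \ref{lem:seq}, the expectation of this maximum over $H_n$ is at most $3/n$. Thus $\EE[r(d_n);H_n]\to0$. By Lemma \ref{lem:compact}, there are events $H'_n\subseteq H_n$ with $\PP(H'_n)\to1$ on which $F(d_n)=O(\eta)$.

\medskip
(iii) On all of $\Omega$, let $z$ be the point of $[-1,1]$ nearest to $x^A_2-22$, and put $Y'=\xi+Sz$. Uniform integrability of $x^A$ gives $\|x^A_2-22-z\|_1\le O(\eta)+o(1)$. By \eqref{eq:S}, also $\|Y-Y'\|_1\le O(\eta)+o(1)$. On $H'_n$ we have
\[
|Y'|-zY'\le F(d_n)+2|Y-Y'|,
\]
and elsewhere $|Y'|-zY'\le8$. Lemma \ref{lem:tree} now yields
\[
2^{-15}<\EE\big[\,|Y'|-zY'\,\big]\le O(\eta)+o(1).
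\]
If $\eta$ is small enough, letting $n\to\infty$ gives a contradiction.
\end{proof}

\begin{remark}
The kinks are only a convenience. Replace $\psi$ by a smooth concave function which is uniformly close to it and has slopes in $[1,3]$. Then add to each utility a small multiple of $g(x_0)+\EE[g(x_1)+g(x_2)]$, where $g(t)=\sqrt t/(1+\sqrt t)$. The new agents are $\epsilon$-close to the old ones and satisfy Assumption \ref{ass:basic}. Their utilities are strictly concave, with infinite marginal utility at zero consumption.
\end{remark}

\begin{remark}\label{rem:sunspots}
Extrinsic uncertainty does not restore existence. The proof does not require $\F=\G$, so it applies unchanged on the product of $\Omega$ with any other probability space. In particular it covers saturated spaces, which are the usual remedy when purification fails \cite{KS}.
\end{remark}

For purely atomic spaces the conclusion is the opposite one. Results of this type go back to \cite{GS,Zame}. We prove the version that we need in the appendix.

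\begin{proposition}\label{prop:atomic}
If $\PP$ is purely atomic, then every economy which satisfies Assumptions \ref{ass:basic} and \ref{ass:finite} has an equilibrium.
\end{proposition}

\begin{corollary}\label{cor:iff}
For a probability space $(\Omega,\F,\PP)$ the following are equivalent:
\begin{enumerate}
\item every economy on this space which satisfies Assumptions \ref{ass:basic} and \ref{ass:finite} has an equilibrium;
\item $\PP$ is purely atomic.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{prop:atomic} gives one implication. If $\PP$ is not purely atomic, then it is atomless on some event $\Omega_1$ of positive probability. Take the agents of Theorem \ref{thm:main} for $\PP(\,\cdot\mid\Omega_1)$ and $L=1$. Off $\Omega_1$ give them the endowment $\one$, and add $\EE[\,|x|\,;\Omega\setminus\Omega_1]$ to their utilities. Let there be one asset, with $\Theta=[-1,\infty)$, which pays one unit of good $2$ on $\Omega_1$ and nothing elsewhere. Assumptions \ref{ass:basic} and \ref{ass:finite} hold. An equilibrium of this economy would restrict to an equilibrium on $\Omega_1$, contrary to Theorem \ref{thm:main}.
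\end{proof}

\section{The expected utility case}\label{sec:EU}

The utility of $A$ in Section \ref{sec:main} was designed to link different states. We now show that the assets can provide the link, with entirely standard preferences. Throughout this section $\PP$ is atomless and $\ell=2$. It is convenient to read goods $1$ and $2$ as a single good consumed at dates $1$ and $2$. The spot market is then a bond market, and $P=p_1/p_2$ is the gross interest rate.

Fix $0<\gamma<1$, discount factors $0<\beta_A<\beta_B$, and endowments $e_0>0$ and $e=(e_1,e_2)\in(0,\infty)^2$. In this section the constants implied by $O(\cdot)$ may depend on these data. The utilities are
\begin{equation}\label{eq:crra}
U^i(x_0,x)=x_0^\gamma+\EE[u^i(x)],\qquad u^i(x)=\beta_ix_1^\gamma+\beta_i^2x_2^\gamma.
\end{equation}

We first describe the spot market. With $k=1/(1-\gamma)>1$, agent $i$ spends the share
\[
\alpha_i(P)=\big(1+\beta_i^kP^{k-1}\big)^{-1}
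\]
of income on good $1$. Note that $\alpha_i'<0$ and $\alpha_A>\alpha_B$. Suppose that $A$ and $B$ have the positive ex post endowments $e+h$ and $e-h$. Then the excess demand for good $1$ is strictly decreasing in $P$, and it equals
\begin{equation}\label{eq:Z}
Z_0(P)+Z_1(P)(Ph_1+h_2),
\end{equation}
where
\[
Z_0(P)=\big(\alpha_A(P)+\alpha_B(P)\big)\Big(e_1+\frac{e_2}P\Big)-2e_1,\qquad Z_1(P)=\frac{\alpha_A(P)-\alpha_B(P)}P>0.
\]
The function $Z_0$ falls from $\infty$ to $-2e_1$ and has $Z_0'<0$. Let $\bar P$ be its zero, and put $\kappa=-Z_1(\bar P)/Z_0'(\bar P)>0$. Let $\bar x^i$ be the demand of agent $i$ at $\bar P$ from the endowment $e$, and let $\bar\lambda^i=\partial_2u^i(\bar x^i)$. We have $\bar P\bar\lambda^i=\gamma\beta_i(\bar x^i_1)^{\gamma-1}$, with $\beta_A<\beta_B$ and $\bar x^A_1>\bar x^B_1$. Therefore
\begin{equation}\label{eq:wedge}
\bar\lambda^A<\bar\lambda^B.
\end{equation}

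For $\eta>0$ we define the endowments by
\begin{equation}\label{eq:endow}
e^A_0=e^B_0=e_0,\qquad e^A=e+(0,\eta^2\xi),\qquad e^B=e-(0,\eta^2\xi).
\end{equation}
Fix a countable algebra $\mathcal A$ which generates $\G$. Let $M$ be any linear subspace of $L^\infty(\G)$ which contains the indicators of the events in $\mathcal A$, and put
\begin{equation}\label{eq:market}
\Theta=\{\theta\in M:|\theta|\le1\},\qquad R\theta=\big(-\eta\theta,\ \eta\bar P\theta+\eta^2S\theta\big).
\end{equation}
For the smallest choice of $M$, agents hold finite portfolios of countably many assets. Each asset is a loan at the rate $\bar P$, contingent on an event, together with a small side payment.

\begin{theorem}\label{thm:EU}
For all sufficiently small $\eta>0$, the economy defined by \eqref{eq:crra}, \eqref{eq:endow} and \eqref{eq:market} satisfies Assumptions \ref{ass:basic} and \ref{ass:sep}, and there is an $\epsilon>0$ such that no economy with $\epsilon$-close agents and an $\epsilon$-close market has an $\epsilon$-equilibrium.
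\end{theorem}

A transfer of wealth to the impatient agent $A$ raises the interest rate. By \eqref{eq:wedge}, $B$ values future income more than $A$ does. So $A$ lends at the rate $\bar P$, up to the position limit, in those states where this loan is profitable for $B$. The side payments then transfer wealth in other states, which closes the loop.

\begin{proof}
The utilities are continuous for $\|\cdot\|_1$, because $|a^\gamma-b^\gamma|\le|a-b|^\gamma$ for $a,b\ge0$. The other parts of the two assumptions are clear for small $\eta$. The nonexistence is proved in four steps, which concern (i) a single state, (ii) the marginal values of payoffs, (iii) date $0$, and (iv) a joint change of portfolios.

\medskip
(i) Take $N=2|e|+1$. Let $\D$ be the compact set of tuples $d=(p,z,Y,x^A,x^B,w^A,w^B)$ with
\[
p\in\Delta,\quad|z|\le1,\quad|Y|\le4,\quad x^i\in[0,N]^2,\quad e/2\le w^i\le2e,\quad p\cdot x^i\le p\cdot w^i.
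\]
Write
\[
h=\big(-\eta z,\ \eta\bar Pz+\eta^2Y\big),\qquad\nu^i=\frac{\gamma\,u^i(x^i)}{p\cdot w^i}\,p\in\RR^2,
\]
and define the continuous functions
\begin{align*}
r(d)&=|x^A+x^B-2e|+|w^A-e-h|+|w^B-e+h|+\sum_i\max_{y\in b(p,w^i)}\big(u^i(y)-u^i(x^i)\big),\\
F(d)&=\sum_i\Big(\eta\,|\nu^i_2-\bar\lambda^i|+\big|\bar P\nu^i_2-\nu^i_1+\kappa\bar\lambda^i\eta^2Y\big|\Big).
\end{align*}
We claim that $F=O(\eta^3)$ on $\{r=0\}$.

Let $r(d)=0$. The upper bound in $b(p,w^i)$ is slack at $x^i$. Hence both prices are positive, $x^i$ is the demand of agent $i$, and the excess demand \eqref{eq:Z} vanishes. Since $Ph_1+h_2=\eta^2Y-\eta z(P-\bar P)$, this means that
\begin{equation}\label{eq:price}
Z_0(P)+Z_1(P)\big(\eta^2Y-\eta z(P-\bar P)\big)=0.
\end{equation}
The left side is strictly decreasing in $P$. For each $P$ it tends to $Z_0(P)$ as $\eta\to0$, uniformly in $z$ and $Y$. So the root tends uniformly to $\bar P$. Expanding \eqref{eq:price} at $\bar P$ gives first $P-\bar P=O(\eta^2)$, and then
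\[
P-\bar P=\kappa\eta^2Y+O(\eta^3).
\]
The incomes $Pe_1+e_2\pm(Ph_1+h_2)$ equal $\bar Pe_1+e_2+O(\eta^2)$, so $x^i=\bar x^i+O(\eta^2)$. By the first-order condition, $\nabla u^i(x^i)$ is proportional to $p$. Euler's identity $x^i\cdot\nabla u^i(x^i)=\gamma u^i(x^i)$ then shows that $\nabla u^i(x^i)=\nu^i$. Thus $\nu^i_2=\bar\lambda^i+O(\eta^2)$ and $\bar P\nu^i_2-\nu^i_1=-(P-\bar P)\nu^i_2$. The claim follows.

\medskip
(ii) Suppose that no suitable $\epsilon$ exists. Then we are in the setting of Subsection \ref{sec:seq}, and the $n$-th market is $1/n$-close to \eqref{eq:market}. From now on $\eta$ is small, and $n$ is large in terms of $\eta$. Put
\[
z=\theta^A,\qquad Y=\xi+Sz,
\]
and define $h$, $\nu^i$ and $F$ on all of $\Omega$ by the formulas of step (i). Then $\|w^A-e-h\|_\infty\le2/n$, and $e/2\le w^i\le2e$ a.s. By Lemma \ref{lem:seq}, $w^B-e+h\to0$ and $x^A+x^B\to2e$ in $L^1$.

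The tuple $d_n=(p,z,Y,x^A,x^B,w^A,w^B)$ lies in $\D$ on the event $H_n=\{x^A,x^B\in[0,N]^2\}$, and $\PP(H_n)\to1$. Each agent can replace $x^i$ on $H_n$ by a measurable maximizer of $u^i$ over $b(p,w^i)$, and gains at most $3/n$ by doing so. Hence $\EE[r(d_n);H_n]\to0$. By Lemma \ref{lem:compact}, $F=O(\eta^3)$ with probability tending to $1$. Since $|\nu^i|=O(1+|x^i|)$, the variables $\nu^i$ and $F$ are uniformly integrable, and so $\EE[F]\le O(\eta^3)+o(1)$.

For $\theta\in M$ we have $\nu^i\cdot R\theta=\eta\theta(\bar P\nu^i_2-\nu^i_1)+\eta^2\nu^i_2\,S\theta$, and $\EE[S\theta]=0$. Therefore, uniformly over $|\theta|\le2$,
\begin{equation}\label{eq:value}
\EE[\nu^i\cdot R\theta]=-\kappa\bar\lambda^i\eta^3\,\EE[Y\theta]+O(\eta^4)+o(1).
\end{equation}

\medskip
(iii) For $\theta\in\Theta$ put
\[
\rho^i(\theta)=\frac{p\cdot\tilde R(\theta-\theta^i)}{p\cdot w^i},
\]
which is $O(\eta)$ uniformly in $\theta$ and $\omega$. With the portfolio $\theta$, agent $i$ can afford the bundle $(1+\rho^i(\theta))x^i$. Its expected utility is $\EE[(1+\rho^i(\theta))^\gamma u^i(x^i)]$, and $\EE[u^i(x^i)]\le u^i(\EE x^i)=O(1)$. Near optimality therefore gives
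\begin{equation}\label{eq:date0}
\big(\tilde e^i_0-q(\theta)\big)^\gamma\le(x^i_0)^\gamma+O(\eta)\qquad\text{for all }\theta\in\Theta\text{ with }q(\theta)\le0.
\end{equation}
Taking $\theta=0$, we get $x^i_0\ge e_0-O(\eta)$ for both agents. Market clearing at date $0$ then gives $x^i_0=e_0+O(\eta)$. We substitute this into \eqref{eq:date0} and use $\Theta=-\Theta$, to find that $|q|=O(\eta)$ on $\Theta$. The marginal utilities at date $0$ satisfy
\[
\mu^i:=\gamma(x^i_0)^{\gamma-1}=\gamma e_0^{\gamma-1}+O(\eta).
\]
By \eqref{eq:wedge}, there is a $c>0$, independent of $\eta$ and $n$, such that
\begin{equation}\label{eq:gap}
\bar\lambda^B/\mu^B-\bar\lambda^A/\mu^A\ge c.
\end{equation}

\medskip
(iv) The event $\{Y>0\}$ belongs to $\G$, so it can be approximated by events in $\mathcal A$. Hence there is $\theta_*\in\Theta$ with $\|\theta_*-\sgn Y\|_1\le1/n$. Put
\[
\theta^A_*=\theta_*,\qquad\theta^B_*=-\theta_*,\qquad\delta^i=\tilde e^i_0-q(\theta^i_*)-x^i_0.
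\]
By step (iii), both $x^i_0$ and $x^i_0+\delta^i$ lie in $[e_0/2,2e_0]$. For $\tau\in(0,1)$, the plan
\[
\Big(x^i_0+\tau\delta^i,\quad\big(1+\tau\rho^i(\theta^i_*)\big)x^i,\quad\theta^i+\tau(\theta^i_*-\theta^i)\Big)
\]
is in the budget set of agent $i$. By Taylor's theorem it raises $U^i$ by
\[
\tau\Big(\mu^i\delta^i+\EE\big[\nu^i\cdot\tilde R(\theta^i_*-\theta^i)\big]\Big)+O(\tau^2),
\]
and this is at most $3/n$. Take $\tau=n^{-1/2}$, divide by $\tau\mu^i$, and add over the two agents. The asset prices cancel, and $\delta^A+\delta^B\ge-1/n$. We obtain
\[
\sum_i\frac1{\mu^i}\,\EE\big[\nu^i\cdot\tilde R(\theta^i_*-\theta^i)\big]\le o(1).
\]
Here $\theta^B_*-\theta^B=-(\theta_*-z)-(\theta^A+\theta^B)$. The payoff $\tilde R(\theta^A+\theta^B)$ is bounded and tends to $0$ in $L^1$, and $\nu^B$ is uniformly integrable, so this term contributes $o(1)$. Replacing $\tilde R$ by $R$ also costs $o(1)$. Now \eqref{eq:value}, applied to $\theta_*-z$, gives
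\[
\kappa\eta^3\Big(\frac{\bar\lambda^B}{\mu^B}-\frac{\bar\lambda^A}{\mu^A}\Big)\,\EE\big[Y(\theta_*-z)\big]\le O(\eta^4)+o(1).
\]
On the other hand, Lemma \ref{lem:tree} shows that $\EE[Y(\theta_*-z)]\ge2^{-15}-4/n$. Using \eqref{eq:gap} and letting $n\to\infty$, we arrive at $2^{-15}\kappa c\le O(\eta)$. This is false for small $\eta$.
\end{proof}

\begin{remark}
No continuity of $q$ was used, so asset prices given by finitely additive measures do not restore existence. As in Remark \ref{rem:sunspots}, neither does letting spot prices and consumption depend on sunspots. The proof does use the position limits, and the fact that the assets deliver both goods. We do not know whether Theorem \ref{thm:EU} has an analogue for assets which pay only in a num\'eraire.
\end{remark}

\section{Appendix}

\subsection{Proofs of the lemmas of Section \ref{sec:prelim}}

\subsubsection*{Proof of Lemma \ref{lem:seq}}

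Part 1 holds because $|\tilde U^i-U^i|\le1/n$. Part 2 follows from approximate market clearing and $\|\tilde e^i-e^i\|_\infty\le1/n$. Part 3 follows from part 2 and the bounds $0\le x^i_k\le\bar e_k+|x^A+x^B-\bar e|$.\qed

\subsubsection*{Proof of Lemma \ref{lem:compact}}

The set $\{F\ge c'\}$ is compact and $r$ does not vanish on it, so $r\ge\delta$ there for some $\delta>0$. By Markov's inequality, $\PP(H_n\cap\{F(d_n)\ge c'\})\le\EE[r(d_n);H_n]/\delta$, which tends to $0$.\qed

\subsubsection*{Proof of Lemma \ref{lem:tree}}

Replacing $z$ by $\EE[z\mid\G]$ changes neither $Y$ nor $\EE[zY]$, so we may assume that $z$ is $\G$-measurable. Suppose that $\EE[\,|Y|-zY\,]\le2^{-15}$.

Since $\xi$ has density $1/2$ and is independent of $Sz$, we have $\PP(|Y|\le a)\le a$ for all $a>0$. In particular $s=\sgn Y$ takes the values $\pm1$ a.s., and $|Y|-zY=|Y|\,|s-z|$. Splitting at $|Y|=2^{-8}$ gives
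\[
\EE|s-z|\le2^8\cdot2^{-15}+2\cdot2^{-8}=2^{-6}.
\]
Put $X_j=\sigma_jT_js\in\{-1,1\}$ and $f=\sgn(\xi+Ss)$. As $Ss=X_1+X_2+X_3$ is an odd integer and $|\xi|<1$ a.s., $f$ is the majority of the $X_j$:
\[
f=\tfrac12\big(X_1+X_2+X_3-X_1X_2X_3\big).
\]
If $s\ne f$, then $-\xi$ lies between $Sz$ and $Ss$. Since $\xi$ is independent of the pair $(Sz,Ss)$,
\begin{equation}\label{eq:sf}
\EE|s-f|=2\,\PP(s\ne f)\le\EE|Sz-Ss|\le3\,\EE|s-z|\le\tfrac3{64}.
\end{equation}

Let $\G_m$ be generated by the labels of the words of length less than $m$, and put
\[
\varrho_m=\EE\big[\EE[s\mid\G_m]^2\big].
\]
Changing the signs of $\xi,\sigma_1,\sigma_2,\sigma_3$ preserves the law of $\zeta$ and turns $Y$ into $-Y$. Hence $\varrho_0=(\EE s)^2=0$. The three subtrees are independent, so
\[
\EE[f\mid\G_{m+1}]=\tfrac12\big(\bar X_1+\bar X_2+\bar X_3-\bar X_1\bar X_2\bar X_3\big),\qquad\text{where }\bar X_j=\sigma_jT_j\,\EE[s\mid\G_m].
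\]
The $\bar X_j$ are independent and centred, with variance $\varrho_m$. The second moment of $\EE[f\mid\G_{m+1}]$ is therefore $\frac14(3\varrho_m+\varrho_m^3)$. It differs from $\varrho_{m+1}$ by
\[
\Big|\EE\big[(s-f)\,\EE[s+f\mid\G_{m+1}]\big]\Big|\le2\,\EE|s-f|.
\]
Together with \eqref{eq:sf}, this gives
\[
\varrho_{m+1}\le\tfrac14\big(3\varrho_m+\varrho_m^3\big)+\tfrac3{32}.
\]
The right side is increasing in $\varrho_m$ and equals $1/2$ at $\varrho_m=1/2$. By induction, $\varrho_m\le1/2$ for all $m$. But $s$ is $\G$-measurable, so martingale convergence gives $\varrho_m\to\EE[s^2]=1$, a contradiction.\qed

\subsection{Purely atomic state spaces}

\subsubsection*{Proof of Proposition \ref{prop:atomic}}

We follow Radner's argument \cite{Radner}. We may assume that $\Omega$ is countable and that each point has positive probability. Let $I$ be the number of agents, and choose $N$ larger than $IL$, $\sum_ie^i_0$ and $\|\sum_ie^i\|_\infty$. Restrict the plans $(x_0,x,\theta)$ to
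\[
K=[0,N]\times\big([0,N]^\ell\big)^\Omega\times[-L,N]^J.
\]
This set is convex, and it is compact and metrizable in the product topology. Mackey continuity implies that each $U^i$ is continuous on $K$. Let $(\pi_0,\pi)$ range over the unit simplex of $\RR^{1+J}$ and $p$ over $\Delta^\Omega$, and write the date-$0$ budget constraint as $\pi_0x_0+\pi\cdot\theta\le\pi_0e^i_0$.

The budget correspondence of each agent has a closed graph. It is also lower hemicontinuous. Indeed, the plan $(0,0,-L\one)$ satisfies every budget constraint strictly. Given an affordable plan, mix it with this one, and then set consumption to zero outside a finite set of states. The result can be made arbitrarily close to the given plan. It remains affordable at all nearby prices, because ex post endowments are nonnegative.

Let an auctioneer at date $0$, and one in each state, maximize the value of the corresponding excess demand. By the maximum theorem, all best reply correspondences have closed graphs and nonempty convex values. The Kakutani--Fan--Glicksberg theorem \cite[Corollary 17.55]{AliBor} gives a fixed point.

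Summing the date-$0$ budgets shows that the maximal value for the first auctioneer is nonpositive. Hence $\sum_i(x^i_0-e^i_0)\le0$ and $\sum_i\theta^i\le0$. Since the $R_j$ are nonnegative, summing the spot budgets gives $p\cdot\sum_i(x^i-e^i)\le0$, and so $\sum_i(x^i-e^i)\le0$ in every state. The upper bounds $N$ are therefore uniformly slack. By concavity, the plans remain optimal when these bounds are removed.

Strict monotonicity now shows that all budgets bind and that $\pi_0$ and all spot prices are positive. Each $\pi_j$ is positive too, since otherwise an agent could buy more of asset $j$ and consume its payoff. Summing the budgets once more, we find that excess demand vanishes, first at date $0$ and then in every state. With $q(\theta)=\pi\cdot\theta/\pi_0$ this is an equilibrium.\qed

\end{document}
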